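\documentclass[onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newcommand{\bx}{{\bf x}}
\newcommand{\bz}{{\bf z}}
\newcommand{\cO}{{\cal O}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\head}[1]{\medskip\noindent\underline{\bf #1:}\ }
\newcommand{\piece}[1]{\medskip\noindent\underline{\it #1:}\ }

\begin{document}

\title{SHARP: Sparse signals from Holography And Rescaled Power sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\bx\in\C^n$ be an arbitrary vector with at most $k$ non-zero components, $k\ge2$. We construct random matrices $A$ and a decoder, SHARP, that recovers $\bx$ exactly, up to a global phase, from the magnitudes $|A\bx|$. (a) With $2k-1$ measurements, it fails with arbitrarily small probability and uses $\cO(k\log^2k)$ arithmetic operations. (b) With $2k$ measurements, it succeeds with probability one in the same expected time. Neither count can be lowered by even one, whatever the decoder. (c) For each fixed $\epsilon>0$, with $(2+\epsilon)k$ measurements, it runs in the optimal time $\cO(k)$. With $2k+\cO(\sqrt k\log^4k)$ measurements the time is $\cO(k(\log\log k)^2)$. The results concern noiseless measurements and exact arithmetic.
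\end{abstract}

\section{Introduction}

\head{Phase Retrieval} Optical detectors record the magnitude of a field and lose its phase. In the usual model, a signal $\bx\in\C^n$ is observed through the intensity measurements $b=|A\bx|$, where $A\in\C^{m\times n}$ and the modulus is taken entrywise. The aim is to find $e^{\iota\Theta}\bx$ for some real $\Theta$, where $\iota=\sqrt{-1}$. A generic matrix with $2n$ rows determines almost every signal \cite{BCE,HRWX}. Xu \cite{Xu} recently proved that, for $n\ge2$, no matrix with $2n-1$ rows does.

\head{Compressive Phase Retrieval} Now let $\bx$ be $k$-sparse, meaning that it has at most $k$ non-zero components. A generic matrix with $4k-2$ rows determines all such signals simultaneously \cite{WX,AT}, but these results give no efficient decoder. Nakos \cite{Nakos} decodes all of them from $6k-2$ measurements in time $\cO(k^2)$.

Faster decoders are known when $A$ is random and each fixed $\bx$ must be recovered with high probability. This is our setting. The SUPER algorithm of Cai, Bakshi, Jaggi and Chen \cite{SUPER} uses $\cO(k)$ measurements and $\cO(k\log k)$ operations, and fails with probability $o(1)$. Li and Nakos \cite{LN} obtain the same orders by a simpler method, with failure probability $1/\mathrm{poly}(k)$. PhaseCode \cite{PhaseCode} runs in time $\cO(k)$ but leaves a small fraction of the components unrecovered. It needs $(4+\epsilon)k$ measurements when the support is uniformly random.

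Another approach first retrieves the phases of a linear sketch and then applies a compressive sensing decoder \cite{IVW,YPB,PLR}. With a sparse-graph sketch such as that of \cite{SHOFA}, the second stage takes linear time, and \cite{PLR} reports exact recovery from slightly more than $6k$ measurements by this route.

All of these counts are well above $2k-1$, the number of real parameters of a $k$-sparse signal modulo phase. For real signals, the corresponding dimension bound is attainable asymptotically if computation is ignored \cite{RT}. We know of no earlier efficient scheme for arbitrary complex $k$-sparse signals that approaches $2k$ measurements.

\begin{table}[tbh]
\centering
\begin{tabular}{l|c|c|l}
\hline
Scheme & Measurements & Time & Recovery\\
\hline\hline
SUPER \cite{SUPER}; Li--Nakos \cite{LN} & $\cO(k)$ & $\cO(k\log k)$ & full, with high probability\\
PhaseCode \cite{PhaseCode} & $(4+\epsilon)k$ & $\cO(k)$ & partial, random support\\
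Nakos \cite{Nakos} & $6k-2$ & $\cO(k^2)$ & full, all signals at once\\
\hline
Theorem \ref{thm:main}(a) & $2k-1$ & $\cO(k\log^2k)$ & full, probability $1-\delta$\\
Theorem \ref{thm:main}(b) & $2k$ & $\cO(k\log^2k)$ expected & full, probability $1$\\
Theorem \ref{thm:main}(c), $\epsilon$ fixed & $(2+\epsilon)k$ & $\cO(k)$ & full, probability $1-k^{-c}$\\
\hline
\end{tabular}
\caption{Noiseless compressive phase retrieval}
\end{table}

\subsection{Our Contribution}

As in \cite{SUPER}, complexity counts exact operations on real numbers. We use arithmetic, square roots, comparisons, and rounding to an integer of size at most $n^2$. The decoder has random access to a description of $A$ with $\cO(1)$ numbers per column, and it outputs the list of non-zero components. Logarithms are natural, and $[n]=\{1,\dots,n\}$.

\begin{thm}[Main theorem]\label{thm:main}
Let $2\le k\le n$. In each case below there are an ensemble of $m\times n$ matrices $A$ and a decoder such that every fixed $k$-sparse $\bx\in\C^n$ is recovered exactly from $|A\bx|$, up to a global phase, with the stated probability over $A$.
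\begin{enumerate}
\item[(a)] For any $\delta\in(0,1)$: $m=2k-1$, the probability is at least $1-\delta$, and the time is $\cO(k\log^2k)$, with an absolute constant.
\item[(b)] $m=2k$, the probability is $1$, and the expected time is $\cO(k\log^2k)$.
\item[(c)] For any integer $c\ge1$ and any $\epsilon$ with $k^{-1/2}\log^4k\le\epsilon\le1/16$: $m\le(2+\epsilon)k$, the probability is at least $1-k^{-c}$, and the time is $\cO\big(k(\log\log(1/\epsilon))^2\big)$, with a constant depending only on $c$.
\end{enumerate}
\end{thm}

For fixed $\epsilon$, part (c) gives time $\cO(k)$, which is the size of the output. The finitely many $k$ that it excludes are covered by (a). The counts in (a) and (b) are exactly optimal.

\begin{thm}[Converse]\label{thm:converse}
Let $2\le k\le n$, and take any ensemble and any measurable decoder. If $m\le2k-2$, some $k$-sparse signal is recovered with probability $0$. If $m=2k-1$, some $k$-sparse signal is recovered with probability less than $1$.
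\end{thm}

The first assertion is a dimension count and the second follows from Xu's theorem, so the new content is Theorem \ref{thm:main}. It has two limitations. It does not give $2k-1$ measurements and time $\cO(k)$ in a single scheme. Also, the entries of $A$ are large, and we claim no robustness to noise. For fixed $\epsilon$ and $c$, the entries in (c) are bounded by a polynomial in $n$. In (a) they are bounded by $\exp(\mathrm{poly}(k,\log n,1/\delta))$, and (b) uses (a) with $\delta=(2n)^{-k}$.

Section \ref{sec:overview} explains the ideas and their origins. Sections \ref{sec:graph} and \ref{sec:meas} define the graphs and the matrices, Section \ref{sec:alg} gives the decoders, and Section \ref{sec:par} fixes the parameters. Theorem \ref{thm:main} is proved in Section \ref{sec:perf}, and Section \ref{sec:concl} states what remains open. The Appendix proves two algorithmic lemmas and the converse, and states the standard tools that we use.

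\section{Overview/High-level Intuition}\label{sec:overview}

\subsection{Pieces of the puzzle}

\piece{Separation} Call a family of numbers \emph{$Q$-separated} if, of any two non-zero members, one has modulus at least $Q$ times that of the other. Multiplying each $x_j$ by a random power of $Q$ gives a vector $\bz$ that is very likely to be $Q$-separated, whatever $\bx$ is. Random weights are used to make one term dominate in the isolation lemma \cite{MVV} and in precision sampling \cite{AKO}. Here they separate all the terms at once.

\piece{Deflation} Prony's method recovers a $k$-sparse vector from $2k$ of its \emph{moments} $\mu_t=\sum_jz_jj^t$. For a separated vector, $k+1$ moments are enough. The ratio $\mu_1/\mu_0$ is close to the index of the largest component, as in Bernoulli's classical root-finding method. Rounding gives that index exactly. The component can then be eliminated exactly, before its value is known, at the cost of one moment. The next component now dominates, and we repeat.

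\piece{A strong reference} The magnitudes $|\beta+v|$ and $|\beta'+v|$ leave two candidates for $v$. If the references $\beta,\beta'$ are large and not parallel, the false candidate is large too, and can be discarded. This is the principle of two-step holography \cite{LP}. Our references are large multiples of $\mu_0$, so each further linear measurement costs two intensities.

\subsection{Putting the pieces together}

\piece{The single-block scheme} These pieces already give $2k+1$ measurements. To reach $2k-1$, we spend just one intensity on each of the last two moments, with nearly parallel references. The two intensities approximate the real parts of these moments well enough to reveal the last two indices. The small angle between the references then determines the last value.

\piece{The layered scheme} For speed, we hash the indices into small buckets and deflate all buckets in step. A bucket with $s$ non-zero components needs only $s+1$ moments, but $s$ is not known in advance. Given the earlier moments, the $t$-th moment of a bucket contains an unknown index, and it contains a new complex unknown only if $s>t$. We therefore compress the $t$-th moments of a group of buckets, using about one linear measurement for each bucket with $s>t$. Separation lets the unknown indices be read off without further measurements. Using one outer code per layer is an idea from generalized concatenated codes \cite{BZ}.

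\piece{Cleaning up} A few groups may fail. Their components are recovered from a small table by the peeling procedure of \cite{GM,SHOFA}.

\section{Graph properties}\label{sec:graph}

Only the layered scheme, which gives part (c), uses graphs. Both graphs have left vertex set $[n]$. All random choices in this section and the next are independent. The parameters are fixed in Section \ref{sec:par}.

\subsection{Bulk phase}

There are $G$ \emph{groups} of $M$ \emph{buckets} each, and every index is joined to one uniformly random bucket. The \emph{load} of a bucket is the number of support indices joined to it. A group is \emph{good} if:
\begin{enumerate}
\item[(G1)] each of its buckets has load at most $q$;
\item[(G2)] for $q_0\le t\le q$, at most $r_t$ of its buckets have load greater than $t$;
\item[(G3)] the rescaled signal $\bz$, restricted to the group, is $Q$-separated.
\end{enumerate}
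Otherwise it is \emph{bad}. We will show that bad groups are unlikely to hold more than a small fraction of the support.

\subsection{Cleaning-up phase}

There are $d$ tables of $N$ \emph{cells} each, and every index is joined to one uniformly random cell in each table. A non-empty set of indices is a \emph{stopping set} if no cell is joined to exactly one of its members. We will show that the indices left by the bulk phase are unlikely to contain a stopping set.

\section{Measurement Design}\label{sec:meas}

Choose $u_j$ uniformly from $[L]$ and $\theta_j$ uniformly from $[0,2\pi)$, and put
\[
z_j=Q^{u_j}e^{\iota\theta_j}x_j,\qquad \mu_t=\sum_{j=1}^nz_jj^t .
\]
A linear form in $\bz$ is a linear form in $\bx$, and recovering $\bz$ recovers $\bx$.

\begin{lem}\label{lem:scale}
(i) The restriction of $\bz$ to $s$ given indices is $Q$-separated with probability at least $1-s^2/L$.

(ii) Let $f_j$ be fixed numbers with $f_jx_j\ne0$ for some $j$. For $0\le\eta<1$,
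$\Pr\big[|\sum_jf_jz_j|\le\eta\max_j|f_jz_j|\big]\le\eta$. In particular, the sum is almost surely non-zero.
\end{lem}
\begin{IEEEproof}
(i) Two non-zero components $i,j$ violate separation only if $\big|u_i-u_j+\log_Q|x_i/x_j|\big|<1$. Given $u_j$, this holds for at most two values of $u_i$. Sum over the pairs.

(ii) Condition on all the $u_j$, and on all the phases except that of a largest term. Let $\rho$ be the modulus of that term. The sum is then uniform on a circle of radius $\rho$. A disc of radius $\eta\rho$ covers a fraction at most $\arcsin(\eta)/\pi\le\eta$ of this circle.
\end{IEEEproof}

\subsection{The single-block scheme}

With $\omega=e^{\iota\gamma}$, the $2k-1$ measurements of part (a) are:
\begin{enumerate}
\item \underline{Reference}: $|\mu_0|$.
\item \underline{Paired measurements}: $|R\mu_0+\mu_t|$ and $|\iota R\mu_0+\mu_t|$, for $1\le t\le k-2$.
\item \underline{Closing measurements}: $|R\mu_0+\mu_{k-1}|$ and $|\omega R\mu_0+\mu_k|$.
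\end{enumerate}
Part (b) adds the measurement $|\sum_jg_jx_j|$, where the $g_j$ are standard complex Gaussians.

\subsection{The layered scheme}

Within a group, let $\mu_{i,t}$ be the $t$-th moment of the restriction of $\bz$ to bucket $i\in[M]$. We use the following linear forms.
\begin{enumerate}
\item \underline{Direct layers}: for each group, $\mu_{i,t}$ for $i\in[M]$ and $0\le t<q_0$.
\item \underline{Coded layers}: for each group, $\sum_{i=1}^M\mu_{i,t}\,i^p$ for $q_0\le t\le q$ and $0\le p\le r_t$.
\item \underline{Checks}: for each group, $\sum\phi_jz_j$ over its indices, where $\phi_j$ is uniform on $[0,1]$.
\item \underline{Cells}: for each cell, $\sum z_j$ and $\sum jz_j$ over its indices.
\end{enumerate}
The measurements are $|\mu_0|$ and, for each form $y$ in this list, $|R\mu_0+y|$ and $|\iota R\mu_0+y|$.

\section{Reconstruction Algorithm}\label{sec:alg}

Every decoder outputs $0$ if $|\mu_0|=0$. By Lemma \ref{lem:scale}(ii) this is almost surely correct, so we assume $\bx\ne0$ and $\mu_0\ne0$ from now on. To round a complex number means to round its real part. A routine reports failure if it meets an impossible step, such as a division by zero or an index out of range. Its time bound therefore holds on all inputs.

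\subsection{Basic steps}

\begin{claim}[Two circles]\label{cl:circles}
If $\beta\ne\beta'$ are known, then $|\beta+v|$ and $|\beta'+v|$ leave at most two candidates for $v$, computable in constant time. If $|v|<|\im(\bar\beta\beta')|/|\beta-\beta'|$, then $v$ is the candidate of smaller modulus.
\end{claim}
\begin{IEEEproof}
The candidates are the common points of two circles centred at $-\beta$ and $-\beta'$. They are mirror images in the line through the centres. The stated bound is the distance from $0$ to this line. If $|v|$ is smaller, the mirror image of $v$ lies beyond the line, and so has larger modulus.
\end{IEEEproof}

Let the support of $\bz$ be $j_1,\dots,j_s$, in decreasing order of $|z_j|$, and put $j_t=0$ for $t>s$. Define
\[
\Lambda(P)=\sum_jz_jP(j),\qquad P_t(X)=\prod_{p=1}^t(X-j_p),\qquad w_t=\Lambda(P_t),\qquad a_t=\Lambda(XP_{t-1})-\mu_t .
\]
Thus $\Lambda(X^t)=\mu_t$, $w_0=\mu_0$, and $w_t=0$ for $t\ge s$. Since $XP_{t-1}$ is monic, $a_t$ depends only on $\mu_0,\dots,\mu_{t-1}$ and $j_1,\dots,j_{t-1}$. Moreover,
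\begin{equation}\label{eq:round}
a_t+\mu_t=j_tw_{t-1}+w_t .
\end{equation}

\begin{claim}[Deflation]\label{cl:defl}
Let $\bz$ be $Q$-separated, where $Q\ge2n^s/\gamma$ and $0<\gamma\le1/4$. For $0\le t<s$,
\[
w_t=z_{j_{t+1}}P_t(j_{t+1})(1+\eta_t)\ \text{ with }|\eta_t|\le\gamma,\qquad |w_{t+1}|\le\tfrac43\gamma|w_t| .
\]
In particular, $w_t\neq0$, and $j_{t+1}$ is obtained by rounding $(a_{t+1}+\mu_{t+1})/w_t$.
\end{claim}
\begin{IEEEproof}
Separation gives $\sum_{p>t+1}|z_{j_p}|\le2|z_{j_{t+1}}|/Q$. Both $P_t$ and $P_{t+1}$ are bounded by $n^s$ on $[n]$. So the indices $j_p$ with $p>t+1$ contribute at most $\gamma|z_{j_{t+1}}|$ to each of $w_t$ and $w_{t+1}$. The indices with $p\le t$ contribute nothing, and $j_{t+1}$ contributes only to $w_t$. As $P_t(j_{t+1})$ is a non-zero integer, both bounds follow. By \eqref{eq:round}, the ratio is within $1/3$ of $j_{t+1}$.
\end{IEEEproof}

\emph{Round $t$} of deflation computes $a_t$, finds $j_t$, and obtains $w_t$ from \eqref{eq:round}. It sets $j_t=0$ if $w_{t-1}=0$. Once the support is known, the values follow from $\mu_0,\dots,\mu_{s-1}$ by solving a Vandermonde system in time $\cO(s\log^2s)$. The next two lemmas are proved in the Appendix.

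\begin{lem}[Online deflation]\label{lem:online}
Suppose that $\mu_0$ is given, and that for $t=1,\dots,q$ the pair $(\mu_t,j_t)$ is revealed only after $a_t$ has been output. Then $a_1,\dots,a_q$ can be output in total time $\cO(q\log^2q)$.
\end{lem}

\begin{lem}[Decoding a layer]\label{lem:layer}
For $i\in[M]$ let $\sigma_i=J_iv_i+v_i'$, where $J_i\in[n]$ if $v_i\ne0$ and $J_i=0$ otherwise. Suppose that at most $r\le M$ of the $v_i'$ are non-zero, that $|v_i'|\le|v_i|$ for all $i$, and that the $2M$ numbers $v_i,v_i'$ are $8nM^{M+1}$-separated. Given the $v_i$ and the sums $\sum_i\sigma_ii^p$ for $0\le p\le r$, one can find all $J_i$ and $v_i'$ in time $\cO(M\log^3M)$.
\end{lem}

\subsection{The single-block decoder}

Divide all measurements by $|\mu_0|$, and restore this factor at the end. This replaces $\bz$ by $\bz/\mu_0$, so we may take $\mu_0=1$. Write
\[
b'=|R+\mu_{k-1}|,\qquad b''=|\omega R+\mu_k|,\qquad \Delta(b,\beta)=\frac{b^2-|\beta|^2}{2R}.
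\]
\begin{enumerate}
\item Find $\mu_1,\dots,\mu_{k-2}$ by Claim \ref{cl:circles} with references $R$ and $\iota R$, taking the smaller candidate each time.
\item Run rounds $1,\dots,k-2$ of deflation. If some $w_t$ is zero, solve for $\bz$ on the indices found and stop. Otherwise compute $a_{k-1}$.
\item Obtain $j_{k-1}$ by rounding $\Delta(b',R-a_{k-1})/\re w_{k-2}$.
\item Compute the vector $\bz'$ supported on $j_1,\dots,j_{k-1}$ whose first moments are $\mu_0,\dots,\mu_{k-2}$, and its next two moments $\mu'_{k-1},\mu'_k$. Put $\beta_1=R+\mu'_{k-1}$ and $\beta_2=\omega R+\mu'_k$.
\item If $\Delta(b',\beta_1)=0$, output $\bz'$ and stop. Otherwise round $\Delta(b'',\beta_2)/\Delta(b',\beta_1)$ to an integer $\tau$, and put $j_k=\tau-j_1-\dots-j_{k-1}$.
\item Apply Claim \ref{cl:circles} with references $\tau\beta_1,\beta_2$ and magnitudes $\tau b',b''$. Let $v$ be the smaller candidate. Put $\mu_{k-1}=\mu'_{k-1}+v/\tau$ and solve for $\bz$ on $j_1,\dots,j_k$.
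\end{enumerate}

For part (b), test the resulting signal against the Gaussian measurement. If there is no result or the test fails, search exhaustively. For every $k$-set $\{j_1<\dots<j_k\}\subseteq[n]$ and every choice of candidates in Step 1, run Steps 4 and 6 with $\tau=j_1+\dots+j_k$, keeping both candidates in Step 6. Output the first signal that passes the test.

\subsection{The layered decoder}

\begin{enumerate}
\item \emph{Phase removal.} Fix the global phase by taking $\mu_0>0$. Find each linear form by Claim \ref{cl:circles}, taking the smaller candidate.
\item \emph{Bulk phase.} In each group, run rounds $1,\dots,q$ of deflation in all buckets in step. A subscript $i$ denotes the quantities of bucket $i$.
\begin{enumerate}
\item If $t<q_0$, then $\mu_{i,t}$ is known, and $j_{i,t}$ is found by rounding.
\item If $t\ge q_0$, put $\sigma_i=a_{i,t}+\mu_{i,t}$. Add $\sum_ia_{i,t}i^p$ to the forms of layer $t$ to get $\sum_i\sigma_ii^p$. By \eqref{eq:round}, $\sigma_i=j_{i,t}w_{i,t-1}+w_{i,t}$. Use Lemma \ref{lem:layer} with $r=r_t$ and $v_i=w_{i,t-1}$ to find every $j_{i,t}$ and $w_{i,t}$, and hence every $\mu_{i,t}$.
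\end{enumerate}
Then solve for the values in each bucket. Accept the group's candidate if it is supported in the group and agrees with the check form.
\item \emph{Cleaning-up phase.} Subtract all accepted components from the cells. While some cell holds $(y,y')$ with $y\ne0$ and $j=y'/y\in[n]$, record $z_j=y$ and subtract this component from its $d$ cells. Keep such cells in a queue, and stop after at most $k$ components.
\end{enumerate}

\section{Parameters Design}\label{sec:par}

The constants are chosen for ease of checking.

\subsection{The single-block scheme}

Given $\delta$, which is $(2n)^{-k}$ in part (b), put
\[
\kappa=\frac\delta4,\quad \gamma=\frac{\kappa}{40kn},\quad Q=\frac{2n^k}{\gamma},\quad L=\Big\lceil\frac{2k^2}{\delta}\Big\rceil,\quad H=4kn^k,\quad R=\frac{16H}{\gamma}.
\]

\subsection{The layered scheme}

We may assume that $k$ exceeds any given constant depending on $c$, since for smaller $k$ part (a) with $\delta=k^{-c}$ implies part (c). Put
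\begin{gather*}
d=2c+4,\qquad \alpha=\frac{\epsilon}{101d},\qquad \ell=(10c+23)\log\frac1\alpha,\qquad K=3\alpha k,\qquad N=\lceil8K\rceil,\\
M=\lceil\alpha^{-2}\rceil,\qquad G=\Big\lfloor\frac{k}{M\ell^7}\Big\rfloor,\qquad \lambda=\frac{k}{GM},\qquad q_0=\lceil\lambda-3\ell^4\rceil,\qquad q=\lfloor\lambda+3\ell^4\rfloor,\\
Q=16n^{q+1}M^{M+1},\qquad L=\lceil(Mq)^2e^\ell\rceil,\qquad R=2k^{c+2}n^qM^M.
\end{gather*}
The lower bound on $\epsilon$ gives $M\ell^7=\cO(k/\log k)$. So for large $k$ we have $G\ge1$ and $\ell^7\le\lambda\le2\ell^7$, and also $\alpha k\ge\sqrt k$. Note that $\ell\ge33$ and that there are at most $7\ell^4$ coded layers.

Let $Y$ be binomial with $k$ trials and mean $\lambda$, and put
\[
\pi_t=\Pr[Y>t],\qquad r_t=\min\big\{M,\ \lceil M\pi_t+\sqrt{M\ell}\,\rceil\big\}.
\]
Since $(3\ell^4)^2/(3\lambda)\ge\ell$, the Chernoff bound gives
\begin{equation}\label{eq:tails}
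\Pr[Y<q_0]\le e^{-\ell},\qquad\Pr[Y>q]\le e^{-\ell}.
\end{equation}

\section{Performance of algorithm (Proof of Main Theorem)}\label{sec:perf}

\subsection{Part (a)}

\head{Number of measurements and decoding complexity} There are $1+2(k-2)+2=2k-1$ measurements. The decoder uses Lemma \ref{lem:online} once and makes $\cO(1)$ Vandermonde computations, so it takes time $\cO(k\log^2k)$.

\head{Correctness} By Lemma \ref{lem:scale}(i), $\bz$ is $Q$-separated except with probability $\delta/2$. We also require
\[
|\cos\arg(z_{j_{t+1}}/z_{j_1})|\ge\kappa\qquad\text{for those }t\in\{k-2,k-1\}\text{ with }t<s .
\]
This is automatic for $t=0$. For $t>0$ the argument is uniform, because the order of the moduli does not depend on the $\theta_j$. Each condition therefore fails with probability at most $(2/\pi)\arcsin\kappa\le\kappa$. The total failure probability is at most $\delta$. We assume all these conditions and show that the decoder is correct.

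Normalize $\mu_0=1$. Claim \ref{cl:defl} gives $\|\bz\|_1\le(1+\gamma)/(1-\gamma)\le2$, and hence
\begin{equation}\label{eq:sizes}
|\mu_t|,\ |w_t|,\ |a_t+\mu_t|\le2n^t .
\end{equation}
By the same claim, $w_t=w_t/w_0$ is a real multiple of $(z_{j_{t+1}}/z_{j_1})(1+\eta_t)/(1+\eta_0)$. Since $|\arg(1+\eta_t)|\le2\gamma$ and $4\gamma\le\kappa/2$,
\begin{equation}\label{eq:real}
|\re w_t|\ge\tfrac\kappa2|w_t|\qquad(t=k-2,\,k-1).
\end{equation}
We need one more estimate. If $\xi\in\{1,\omega\}$, $\beta=\xi R+a$ and $|a|,|v|\le H$, then
\begin{equation}\label{eq:lin}
\big|\Delta(|\beta+v|,\beta)-\re v\big|=\Big|\re\big((\bar\xi-1)v\big)+\frac{2\re(\bar av)+|v|^2}{2R}\Big|\le\Big(\gamma+\frac{3H}{2R}\Big)|v|\le2\gamma|v| .
\end{equation}

\emph{Steps 1 and 2.} Step 1 is correct because $|\mu_t|\le H<R/\sqrt2$. Step 2 is correct by Claim \ref{cl:defl}, and it stops exactly when $s\le k-2$. Assume from now on that $s\ge k-1$.

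\emph{Step 3.} Let $v=a_{k-1}+\mu_{k-1}=j_{k-1}w_{k-2}+w_{k-1}$. Then $b'=|R-a_{k-1}+v|$, and $|a_{k-1}|,|v|\le H$ by \eqref{eq:sizes}. Also $|w_{k-1}|\le2\gamma|w_{k-2}|$, so $|v|\le(n+1)|w_{k-2}|$. By \eqref{eq:lin} and \eqref{eq:real},
\[
\Big|\frac{\Delta(b',R-a_{k-1})}{\re w_{k-2}}-j_{k-1}\Big|\le\frac{2\gamma(n+1)+2\gamma}{\kappa/2}\le\frac{8\gamma n}{\kappa}<\frac12 .
\]

\emph{Steps 4 and 5.} If $s=k-1$, then $\bz'=\bz$ and $\Delta(b',\beta_1)=0$, so the output is correct. Let $s=k$, $w=w_{k-1}\ne0$ and $\tau=j_1+\dots+j_k\le kn$. The moments of $\bz-\bz'$ of order at most $k-2$ vanish. Summing $\bz-\bz'$ against $P_{k-1}$ gives $w$, and summing it against $P_k=X^k-\tau X^{k-1}+\cdots$ gives $0$. Therefore
\begin{equation}\label{eq:last}
\mu_{k-1}=\mu'_{k-1}+w,\qquad\mu_k=\mu'_k+\tau w,\qquad b'=|\beta_1+w|,\qquad b''=|\beta_2+\tau w| .
\end{equation}
By \eqref{eq:sizes}, the numbers $w,\tau w,\mu'_{k-1},\mu'_k$ have modulus at most $H$. By \eqref{eq:lin}, both $\Delta(b',\beta_1)$ and $\Delta(b'',\beta_2)/\tau$ are within $2\gamma|w|$ of $\re w$. By \eqref{eq:real}, $|\Delta(b',\beta_1)|\ge\kappa|w|/4>0$, and so
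\[
\Big|\frac{\Delta(b'',\beta_2)}{\Delta(b',\beta_1)}-\tau\Big|\le\frac{16\gamma\tau}{\kappa}\le\frac25 .
\]
Thus $\tau$ and $j_k$ are found correctly.

\emph{Step 6.} By \eqref{eq:last}, $\tau w$ is one of the candidates. It is the smaller one by Claim \ref{cl:circles}, because
\[
\frac{|\im(\tau\bar\beta_1\beta_2)|}{|\tau\beta_1-\beta_2|}\ge\frac{|\im(\bar\beta_1\beta_2)|}{|\beta_1|+|\beta_2|}\ge\frac{R^2\sin\gamma-2RH-H^2}{4R}\ge\frac{R\gamma/2-3H}{4}>H\ge|\tau w| .
\]
The decoder now has the support and $\mu_0,\dots,\mu_{k-1}$, which determine $\bz$. This proves (a).

\subsection{Part (b)}

We first show that the exhaustive list almost surely contains the true signal. Take a $k$-set containing the support, and the true candidates in Step 1. Define $P_t$ from this set in increasing order, and let $w=\Lambda(P_{k-1})$. The derivation of \eqref{eq:last} used neither separation nor the order of the indices. So one candidate in Step 6 is correct, provided that $\tau\beta_1\ne\beta_2$. By \eqref{eq:last}, in terms of the unnormalized moments,
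\[
\mu_0(\tau\beta_1-\beta_2)=(\tau-\omega)R\mu_0+\tau\mu_{k-1}-\mu_k=\sum_jz_j\big[(\tau-\omega)R+\tau j^{k-1}-j^k\big].
\]
Each bracket has imaginary part $-R\sin\gamma\ne0$. The sum is therefore almost surely non-zero, by Lemma \ref{lem:scale}(ii).

The output of Steps 1--6 and the exhaustive list form a finite family that is independent of the $g_j$. If $\hat\bx$ is not a unimodular multiple of $\bx$, then $|\sum g_j\hat x_j|^2-|\sum g_jx_j|^2$ is a non-zero polynomial in the real and imaginary parts of the $g_j$. So almost surely no wrong member of the family passes the test, and the output is correct.

By (a), the search is needed with probability at most $\delta$. It examines at most $\binom nk2^{k-1}\le1/\delta$ candidates, each in time $\cO(k\log^2k)$. This proves (b).

\subsection{Part (c)}

\head{Number of measurements} Since $\sum_{t\ge0}\pi_t=\lambda$, the bound \eqref{eq:tails} gives
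\[
q_0+\sum_{t\ge q_0}\pi_t=\lambda+\sum_{t<q_0}(1-\pi_t)\le\lambda+q_0e^{-\ell}\le(1+\alpha)\lambda .
\]
The number of forms in a group is therefore
\[
Mq_0+\sum_{t=q_0}^q(r_t+1)+1\le(1+\alpha)M\lambda+7\ell^4(\sqrt{M\ell}+2)+1\le(1+\alpha)M\lambda+\ell^7\sqrt M\le(1+2\alpha)M\lambda .
\]
As $GM\lambda=k$, the groups use at most $(1+2\alpha)k$ forms. The cells use $2dN\le50d\alpha k$. Hence
\[
m\le1+2k+(4+100d)\alpha k\le2k+101d\alpha k=(2+\epsilon)k .
\]

\head{Decoding complexity} Phase removal and cleaning up take time $\cO(k)$. In a group, deflation and the Vandermonde systems take time $\cO(Mq\log^2q)=\cO(M\lambda\log^2\ell)$. The coded layers take time $\cO(\ell^4M\log^3M)$ by Lemma \ref{lem:layer}. This is $\cO(M\lambda)$, because $\log M\le\ell$. The total is $\cO(k\log^2\ell)=\cO\big(k(\log\log(1/\epsilon))^2\big)$.

\head{Correctness} We exclude three events, each of probability at most $k^{-c-1}$, and some null events.

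\subsubsection{Phase removal}
By Lemma \ref{lem:scale}(ii), $|\mu_0|>k^{-c-1}\max_j|z_j|$ except with probability $k^{-c-1}$. Every form $y$ has coefficients at most $n^qM^M$, so then $|y|<R|\mu_0|/2$. By Claim \ref{cl:circles}, all forms are found correctly, up to a common phase.

\subsubsection{Good groups are decoded}
In a good group, Claim \ref{cl:defl} applies to every bucket with $\gamma=1/4$. This justifies the direct rounds. It also shows that a non-zero $|w_{i,t}|$ is between $3/4$ and $(5/4)n^q$ times the modulus of the $(t+1)$-th largest component in bucket $i$.

Fix a coded round $t$. The non-zero numbers among $w_{i,t-1},w_{i,t}$, $i\in[M]$, correspond to distinct components of the group. By (G3), they are separated by the factor $3Q/(5n^q)\ge8nM^{M+1}$. We have $|w_{i,t}|\le|w_{i,t-1}|$ by Claim \ref{cl:defl}. Finally, $w_{i,t}\ne0$ only if the load of bucket $i$ exceeds $t$, which by (G2) holds for at most $r_t$ buckets. So Lemma \ref{lem:layer} applies, and by induction on $t$ the group is decoded correctly.

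In any group, good or bad, the candidate does not depend on the $\phi_j$. A wrong candidate therefore passes the check with probability zero. So almost surely the accepted components are correct, and all the others lie in bad groups.

\subsubsection{Bad groups hold few components}
To bound loads from above, we may enlarge the support to exactly $k$ indices. In a given group, (G1) fails with probability at most $Me^{-\ell}$, by \eqref{eq:tails}. By Hoeffding's inequality for occupancy numbers, (G2) fails with probability at most $7\ell^4e^{-2\ell}\le e^{-\ell}$. Given (G1), Lemma \ref{lem:scale}(i) shows that (G3) fails with probability at most $(Mq)^2/L\le e^{-\ell}$. So a group is bad with probability at most
\[
(M+2)e^{-\ell}\le\alpha^{-3}e^{-\ell}=\alpha^{10c+20}.
\]

Let $B$ be the number of support indices in bad groups. We claim that $\Pr[B>K]\le k^{-c-1}$. If $\alpha\le k^{-1/10}$, then with probability at least $1-Gk^{-c-2}\ge1-k^{-c-1}$ no group is bad, and the claim follows.

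Suppose that $\alpha>k^{-1/10}$. The number of support indices in a group has second moment at most $4(M\lambda)^2$. The Cauchy--Schwarz inequality gives $\mathbb EB\le G\cdot2M\lambda\cdot\alpha=2\alpha k$. A good group holds at most $Mq$ support indices. Changing the bucket and the exponent $u_j$ of one index affects at most two groups. It thus changes the number of support indices in good groups, and hence $B$, by at most $2Mq$. By McDiarmid's inequality,
\[
\Pr[B>3\alpha k]\le\exp\Big(-\frac{\alpha^2k}{2M^2q^2}\Big)\le\exp\Big(-\frac{k^{2/5}}{8q^2}\Big).
\]
Since $q=\cO(\log^7k)$, this is at most $k^{-c-1}$ for large $k$.

\subsubsection{Cleaning up}
By Lemma \ref{lem:scale}(ii), almost surely $\sum_{j\in U}(j-j^*)z_j\ne0$ for every $j^*\in[n]$ and every subset $U$ of the support with $|U|\ge2$. So a cell passes the decoder's test exactly when it holds one remaining component. Peeling is then correct, and it finishes unless the remaining indices contain a stopping set.

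Those indices are independent of the cell choices. Condition on them, and assume that there are at most $K$. A stopping set of size $h\ge2$ occupies at most $h'=\lfloor h/2\rfloor$ cells of each table. For a given set and a given table, this has probability at most
\[
\binom N{h'}\Big(\frac{h'}N\Big)^h\le\Big(\frac{eh}{2N}\Big)^{h/2}\le\Big(\frac h{5K}\Big)^{h/2}.
\]
The function $(h/5K)^h$ decreases on $[2,K]$. So a stopping set exists with probability at most
\[
\sum_{2\le h\le K}\Big(\frac{eK}h\Big)^h\Big(\frac h{5K}\Big)^{dh/2}=\sum_{2\le h\le K}\Big(\frac e5\Big)^h\Big(\frac h{5K}\Big)^{h(d-2)/2}\le K^{-(d-2)}\le k^{-c-1}.
\]
The total failure probability is at most $3k^{-c-1}\le k^{-c}$. This proves (c), and with it Theorem \ref{thm:main}.

\section{Conclusion}\label{sec:concl}

Recovering a fixed complex $k$-sparse signal takes exactly $2k-1$ intensity measurements if a small failure probability is allowed, and exactly $2k$ if it is not. Both counts are attained in nearly linear time, and linear time is attained with any constant factor above them. We do not know whether $2k-1$ measurements, or even $2k+o(k)$, allow decoding in time $\cO(k)$.

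\section{Appendix}

\subsection{Proof of Lemma \ref{lem:online}}
\begin{IEEEproof}
We divide and conquer, as in online multiplication \cite{FS}. Put $V_t(Z)=\prod_{p=1}^t(1-j_pZ)$ and $F_t(Z)=\sum_{p=0}^t\mu_pZ^p$. Then $a_t$ is the coefficient of $Z^t$ in $V_{t-1}F_{t-1}$.

A recursive call handles rounds $t_0+1,\dots,t_0+h$. It receives $V_{t_0}\bmod Z^h$ and the coefficients of $V_{t_0}F_{t_0}$ in degrees $t_0+1,\dots,t_0+h$. It returns $V_{t_0+h}/V_{t_0}$. For the first call, $t_0=0$, $V_0=1$ and the coefficients are zero. If $h=1$, the given coefficient is $a_{t_0+1}$; we output it and read the next pair.

If $h>1$, let $t_1=t_0+\lfloor h/2\rfloor$. Recurse on the rounds up to $t_1$, obtaining $U=V_{t_1}/V_{t_0}$. Then
\[
V_{t_1}=UV_{t_0},\qquad V_{t_1}F_{t_1}=U\cdot\big[V_{t_0}F_{t_0}+V_{t_0}(F_{t_1}-F_{t_0})\big].
\]
As $\deg U\le t_1-t_0$, the coefficients of $V_{t_1}F_{t_1}$ in degrees $t_1+1,\dots,t_0+h$ involve the bracket only in degrees $t_0+1,\dots,t_0+h$. These can be computed, because $F_{t_1}-F_{t_0}$ is now known and is divisible by $Z^{t_0+1}$. So $\cO(1)$ products of length $\cO(h)$ prepare the second recursive call, and one more gives the return value. The time satisfies $T(h)\le T(\lfloor h/2\rfloor)+T(\lceil h/2\rceil)+\cO(h\log h)$, whence $T(q)=\cO(q\log^2q)$.
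\end{IEEEproof}

\subsection{Proof of Lemma \ref{lem:layer}}
\begin{IEEEproof}
Sort the known numbers $v_i$ by modulus. We handle the non-zero numbers among all the $v_i$ and $v_i'$ one at a time, in decreasing order of modulus. To handle $v_i$ is to find $J_i$. To handle $v_i'$ is to find its position $i$. Let $P$ be the product of $X-i$ over the handled $v_i'$, and for a polynomial $f$ put
\[
\Gamma(f)=\sum_i\sigma_if(i)-\sum_{v_i\text{ handled}}J_iv_if(i).
\]
The data determine $\Gamma(f)$ whenever $\deg f\le r$. No handled number contributes to $\Gamma(P)$ or $\Gamma(XP)$. If $v_i$ or $v'_i$ is non-zero and unhandled, then $1\le|P(i)|\le M^M$, because $v_i'$ is never handled before $v_i$.

\piece{One step} Let $u$ be the largest unhandled number, and let $i$ be its position. The other unhandled numbers have total modulus at most $2|u|/(8nM^{M+1})$. They therefore contribute at most $|u|/4$ to each of $\Gamma(P)$ and $\Gamma((X-i)P)$. In particular $|\Gamma(P)|\ge3|u|/4$. So $\Gamma(P)=0$ exactly when nothing is left to handle.

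Let $v_{i^*}$ be the largest unhandled one among the non-zero known numbers, if there is one, and compute $\rho=\Gamma(P)/(v_{i^*}P(i^*))$.
\begin{itemize}
\item If $u=v_{i^*}$, then $|\rho-J_{i^*}|\le1/4$. So $|\rho|<n+1$, and rounding gives $J_{i^*}$.
\item If $u=v_i'$, then either $i^*$ does not exist or $|\rho|\ge\frac34\cdot8nM^{M+1}/M^M>n+1$. In this case $\deg P<r$, and $|\Gamma(XP)/\Gamma(P)-i|\le1/3$. Rounding gives $i$.
\end{itemize}
The decoder can thus tell the cases apart and handle $u$. After at most $2M$ steps, it knows all the $J_i$ and the support of $(v_i')$. Subtracting the moments of $(J_iv_i)$ leaves a Vandermonde system for the $v_i'$.

\piece{Running time} A recursive call performs $h$ steps, idling if nothing is left. It receives $\nu_p=\Gamma(X^pP)$ for $0\le p\le h$, and the products $v_iP(i)$ for the next $h$ unhandled known numbers (or for all of them, if fewer remain). For $h=1$, this is what the step above needs.

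For $h>1$, recurse on the first $\lfloor h/2\rfloor$ steps. Let $U=\sum_aU_aX^a$ be the product of the new factors of $P$. For each newly handled $v_i$, subtract $J_iv_iP(i)i^p$ from every $\nu_p$, where $P$ is the polynomial at the start of the call. Next replace $\nu_p$ by $\sum_aU_a\nu_{p+a}$ for $p\le\lceil h/2\rceil$, and multiply each remaining product by $U(i)$. This is the input for the remaining steps.

By fast polynomial arithmetic these updates cost $\cO(h\log^2h)$. Starting from $h=2M$, the total is $\cO(M\log^3M)$. In the first call we set the unavailable $\nu_p$, $p>r$, to zero. This affects no decision, since decisions use $\Gamma$ only on polynomials of degree at most $r$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:converse}}

We use the following theorem of Xu \cite{Xu}. If $k\ge2$, $m\le2k-1$ and $A\in\C^{m\times k}$, then the signals in $\C^k$ that are determined by $|A\bx|$ up to a global phase form a null set.

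\begin{IEEEproof}
Consider only signals supported on $[k]$. Those with $x_1\ne0$ are represented, modulo phase, by $\Omega=\{\bx\in\C^k:x_1>0\}$, an open subset of $\mathbb R^{2k-1}$. Fix $A$, and the decoder's random choices if it makes any. Let $F(\bx)=|A\bx|^2$, a polynomial map, and let $E\subseteq\Omega$ be the set of recovered signals. Then $F$ is injective on $E$. The Jacobian of $F$ has its maximal rank on an open subset of $\Omega$ of full measure.

Suppose that this rank is less than $2k-1$, as it must be if $m\le2k-2$. By the constant rank theorem, near each point of that subset $F$ is, in suitable coordinates, a projection with fibres of positive dimension. The set $E$ meets each fibre at most once, so it is null. Averaging over $A$, Fubini's theorem shows that almost every $\bx\in\Omega$ is recovered with probability $0$ when $m\le2k-2$.

Now let $m=2k-1$. We claim that $\Omega\setminus E$ has positive measure. Suppose not. By the previous paragraph the rank is $2k-1$, so $F$ is a local diffeomorphism off a null set. The set
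\[
W=F(\Omega\setminus E)\cup F(\{\bx\in\C^k:x_1=0\})
\]
is null in $\mathbb R^{2k-1}$, and hence $\Omega\cap F^{-1}(W)$ is null. Every signal in $E\setminus F^{-1}(W)$ is determined in $\C^k$, up to phase, by its measurements. This set has full measure in $\Omega$, contradicting Xu's theorem. So the claim holds for every $A$. By Fubini's theorem, some $\bx$ has positive failure probability.
\end{IEEEproof}

\subsection{Standard tools}

\piece{Polynomial arithmetic} Two complex polynomials of degree at most $h$ can be multiplied in time $\cO(h\log h)$. Given at most $h$ distinct points, each of the following takes time $\cO(h\log^2h)$ \cite{GG,KL}: forming the monic polynomial with these roots; evaluating a polynomial of degree $\cO(h)$ at them; computing the first $\cO(h)$ moments of a vector supported on them; and recovering such a vector from as many initial moments as there are points.

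\piece{Chernoff bound} If $Y$ is binomial with mean $\lambda$ and $0\le D\le\lambda$, then $\Pr[Y\ge\lambda+D]$ and $\Pr[Y\le\lambda-D]$ are each at most $e^{-D^2/(3\lambda)}$.

\piece{Hoeffding's inequality for occupancy numbers} Throw balls independently into bins, and let $S$ count how many of $M$ given bins receive more than $t$ balls. The loads are negatively associated, so $\Pr[S\ge\mathbb ES+D]\le e^{-2D^2/M}$ for $D\ge0$ \cite{DR}.

\piece{McDiarmid's inequality} Let $S$ be a function of at most $k$ independent variables that changes by at most $C$ when one variable changes. Then $\Pr[S\ge\mathbb ES+D]\le e^{-2D^2/(kC^2)}$ for $D\ge0$ \cite{McD}.

\begin{thebibliography}{99}

\bibitem{BCE} R.~Balan, P.~Casazza, and D.~Edidin, ``On signal reconstruction without phase,'' \emph{Appl. Comput. Harmon. Anal.}, vol.~20, 2006.

\bibitem{HRWX} M.~Huang, Y.~Rong, Y.~Wang, and Z.~Xu, ``Almost everywhere generalized phase retrieval,'' \emph{Appl. Comput. Harmon. Anal.}, vol.~50, 2021.

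\bibitem{Xu} Z.~Xu, ``The minimum number of measurements for almost-everywhere complex phase retrieval,'' arXiv:2608.15003, 2026.

\bibitem{WX} Y.~Wang and Z.~Xu, ``Phase retrieval for sparse signals,'' arXiv:1310.0873, 2013.

\bibitem{AT} M.~Ak\c{c}akaya and V.~Tarokh, ``New conditions for sparse phase retrieval,'' arXiv:1310.1351, 2013.

\bibitem{Nakos} V.~Nakos, ``Almost optimal phaseless compressed sensing with sublinear decoding time,'' arXiv:1701.06437, 2017.

\bibitem{SUPER} S.~Cai, M.~Bakshi, S.~Jaggi, and M.~Chen, ``SUPER: Sparse signals with unknown phases efficiently recovered,'' in \emph{Proc. IEEE ISIT}, 2014.

\bibitem{LN} Y.~Li and V.~Nakos, ``Sublinear-time algorithms for compressive phase retrieval,'' arXiv:1709.02917, 2017.

\bibitem{PhaseCode} R.~Pedarsani, D.~Yin, K.~Lee, and K.~Ramchandran, ``PhaseCode: Fast and efficient compressive phase retrieval based on sparse-graph codes,'' arXiv:1408.0034, 2014.

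\bibitem{IVW} M.~Iwen, A.~Viswanathan, and Y.~Wang, ``Robust sparse phase retrieval made easy,'' arXiv:1410.5295, 2014.

\bibitem{YPB} \c{C}.~Yapar, V.~Pohl, and H.~Boche, ``Fast compressive phase retrieval from Fourier measurements,'' arXiv:1410.7351, 2014.

\bibitem{PLR} R.~Pedarsani, K.~Lee, and K.~Ramchandran, ``Capacity-approaching PhaseCode for low-complexity compressive phase retrieval,'' arXiv:1412.5694, 2014.

\bibitem{SHOFA} M.~Bakshi, S.~Jaggi, S.~Cai, and M.~Chen, ``SHO-FA: Robust compressive sensing with order-optimal complexity, measurements, and bits,'' arXiv:1207.2335, 2012.

\bibitem{RT} E.~Riegler and G.~Taub\"ock, ``Almost lossless analog compression without phase information,'' arXiv:1504.03024, 2015.

\bibitem{MVV} K.~Mulmuley, U.~Vazirani, and V.~Vazirani, ``Matching is as easy as matrix inversion,'' \emph{Combinatorica}, vol.~7, 1987.

\bibitem{AKO} A.~Andoni, R.~Krauthgamer, and K.~Onak, ``Streaming algorithms via precision sampling,'' in \emph{Proc. IEEE FOCS}, 2011.

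\bibitem{LP} J.-P.~Liu and T.-C.~Poon, ``Two-step-only quadrature phase-shifting digital holography,'' \emph{Opt. Lett.}, vol.~34, 2009.

\bibitem{BZ} E.~L.~Blokh and V.~V.~Zyablov, ``Coding of generalized concatenated codes,'' \emph{Probl. Inf. Transm.}, vol.~10, 1974.

\bibitem{GM} M.~Goodrich and M.~Mitzenmacher, ``Invertible Bloom lookup tables,'' in \emph{Proc. Allerton Conference}, 2011.

\bibitem{FS} M.~J.~Fischer and L.~J.~Stockmeyer, ``Fast on-line integer multiplication,'' \emph{J. Comput. Syst. Sci.}, vol.~9, 1974.

\bibitem{GG} J.~von zur Gathen and J.~Gerhard, \emph{Modern Computer Algebra}, 3rd ed. Cambridge University Press, 2013.

\bibitem{KL} E.~Kaltofen and Y.~N.~Lakshman, ``Improved sparse multivariate polynomial interpolation algorithms,'' in \emph{Proc. ISSAC}, 1988.

\bibitem{DR} D.~Dubhashi and D.~Ranjan, ``Balls and bins: A study in negative dependence,'' \emph{Random Struct. Algorithms}, vol.~13, 1998.

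\bibitem{McD} C.~McDiarmid, ``On the method of bounded differences,'' in \emph{Surveys in Combinatorics}, 1989.

\end{thebibliography}
\end{document}
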